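\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathcal E}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\allowdisplaybreaks

\title{Global weak solutions for slender jets and degenerate viscous flows beyond pinch-off}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the one-dimensional compressible Navier--Stokes equations with a viscosity $\rho^\alpha$ that \textit{degenerates} at vacuum. This class contains the viscous shallow water system and, with a \textit{negative} pressure, the slender jet equations of Eggers and Dupont. We prove that global weak solutions exist for large data whose density is merely lower semicontinuous. The initial vacuum may be any proper closed set. In particular, every smooth jet can be continued for all times, through any number of breakups and collisions.

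The Bresch--Desjardins entropy is not available in this setting. We replace it by two monotonicity properties of a particle approximation, which give strong compactness of the velocity without a bound on its derivative. We also show that the set of weak solutions is not closed under strong convergence of the data.
\end{abstract}

\section{Problem description}

A liquid thread breaks into drops, a shallow layer leaves part of its bed dry, and a gas expands into vacuum. In one space dimension, these processes are modeled by the same system, in which the viscosity is a power of the density. We refer to \cite{ED94} for threads, to \cite{GP01} for shallow water and to \cite{LXY98} for gases.

For constant viscosity, the existence theory is classical \cite{KS77,Hof86}, and it allows rough densities with vacuum \cite{Lio98,TWZ25}. For degenerate viscosity, the theory of weak solutions with vacuum rests on the entropy of Bresch and Desjardins \cite{BD03}; see \cite{MV07,VY16,LX15}. In one dimension, it yields global solutions if $\alpha>1/2$ and $\partial_x\rho_0^{\alpha-1/2}\in L^2$, see \cite{LLX08,JX08}. The latter condition excludes jumps of the density, and for $\alpha\le1/2$ a finite entropy excludes vacuum altogether. Discontinuous densities have been treated away from vacuum \cite{Has19}. There are also many results for a single interval of gas with free boundaries, for instance \cite{OMM02,YZ02,JXZ05}. In these, the fluid neither splits nor meets another piece of fluid.

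For threads, the pressure is negative. The entropy is then no longer dissipated, and the known bound for its growth is lost when the radius tends to zero. Constantin, Drivas, Nguyen and Pasqualotto \cite{CDNP20} proved that a smooth solution persists as long as the radius stays away from zero. Eggers \cite{Egg95} described the thread just after a single breakup by a similarity solution. To the best of our knowledge, it has remained open whether the slender jet equations have global solutions for general data.

We answer this question affirmatively (see Theorem \ref{thm:existence} and Corollary \ref{cor:jet}). For gases and shallow water, the same proof removes both the entropy assumption and the restriction $\alpha>1/2$. In the following, $\T=\R/\mathbb Z$.

\medskip
\noindent\textbf{Degenerate flow on a periodic interval.}
\textit{Find a density $\rho\ge0$ and a velocity $u$ on $[0,\infty)\times\T$ such that}
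\begin{equation}\label{eq:system}
\begin{aligned}
&\rho_t+(\rho u)_x=0,\\
&(\rho u)_t+(\rho u^2)_x=\big(\rho^\alpha u_x-p(\rho)\big)_x,\qquad p(\rho)=\kappa\rho^\gamma,
\end{aligned}
\end{equation}
\textit{with the initial conditions $\rho(0)=\rho_0$ and $(\rho u)(0)=\rho_0u_0$.}

\medskip
The period, the total mass and the viscosity constant are normalized to $1$ by scaling. Shallow water corresponds to $\alpha=1$, $\gamma=2$, $\kappa>0$. A slender jet of radius $R$, with surface tension $\sigma>0$, viscosity $\nu>0$ and curvature $1/R$, satisfies
\begin{equation}\label{eq:jet}
R_t+uR_x=-\tfrac12Ru_x,\qquad u_t+uu_x=-\sigma\Big(\frac1R\Big)_x+3\nu\,\frac{(R^2u_x)_x}{R^2}.
\end{equation}
With $\rho=R^2$, this becomes \eqref{eq:system} with $\alpha=1$, $\gamma=1/2$, $\kappa<0$. Constant gravity can be removed by passing to a falling frame.

Several of our tools are known. Particle schemes of the type used below appear in \cite{Hof86,KP23}. Integrating the stress along trajectories to obtain a scalar equation for the density goes back to \cite{KS77}. Monotone transport maps are used for flows with collisions in \cite{BGSW13,PW18}. Posing a degenerate balance law on the open set where its coefficient is positive is due to \cite{BF90} for thin films, and local Sobolev spaces on such a set serve the same purpose for complete damage in \cite{HK15}. The new steps are the compactness of the velocity in Lemma \ref{lem:velocity} and the identification of the density in Lemma \ref{lem:density}.

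\medskip
\noindent\textbf{Plan of the paper}

Section \ref{sec:notion} contains the assumptions and the weak formulation. In Section \ref{sec:limit}, we introduce the particle system and pass to the limit. The main results are collected in Section \ref{sec:results}: global existence, agreement with classical solutions, and an example of instability.

\section{Assumptions and notion of weak solutions}\label{sec:notion}

We assume one of the following two conditions:
\begin{subequations}\label{eq:A}
\begin{align}
&\kappa>0,\quad\gamma>1,\quad\alpha>0&&\text{(gases and shallow water),}\label{eq:A1}\\
&\kappa<0,\quad0<\gamma<1,\quad\gamma\le\alpha\le\gamma+1&&\text{(jets).}\label{eq:A2}
\end{align}
\end{subequations}
In both cases, the two terms of the energy
\[
\E(\rho,u):=\int_\T\Big(\frac12\rho u^2+\frac\kappa{\gamma-1}\rho^\gamma\Big)\dd x
\]
are non-negative. For a jet, the second term is the surface energy. With $q:=\max\{1,\alpha,\gamma\}$, the initial data are required to satisfy
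\begin{equation}\label{eq:data}
\begin{gathered}
\rho_0:\T\to[0,\infty]\text{ is lower semicontinuous},\\
\int_\T\rho_0\dd x=1,\qquad\rho_0\in L^q(\T),\qquad\sqrt{\rho_0}\,u_0\in L^2(\T).
\end{gathered}
\end{equation}
If $\alpha\le\max\{1,\gamma\}$, the integrability conditions only say that mass and energy are finite. Continuous functions, functions of bounded variation and multiples of characteristic functions of open sets all have lower semicontinuous representatives.

Let $F\subseteq[0,\infty)\times\T$ be relatively open. We write $u\in L^2_tH^1_{x,\mathrm{loc}}(F)$ if $u\in L^2(J;H^1(U))$ for all intervals $J$ and $U$ with $J\times U\Subset F$.

\begin{definition}[Weak solution]\label{def:weak}
A pair $(\rho,u)$ is a weak solution of \eqref{eq:system} with data $(\rho_0,u_0)$ if the following holds.
\begin{enumerate}
\item \textit{Spaces:} $\rho:[0,\infty)\times\T\to[0,\infty]$ is lower semicontinuous and, with $F:=\{\rho>0\}$,
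\begin{align*}
&\rho\in L^\infty_{\mathrm{loc}}([0,\infty);L^q(\T)),&&\sqrt\rho\,u\in L^\infty(0,\infty;L^2(\T)),\\
&u\in L^2_tH^1_{x,\mathrm{loc}}(F),&&\rho^{\alpha/2}u_x\in L^2(F).
\end{align*}
\item \textit{Mass balance:} for all $\zeta\in C^1_c([0,\infty)\times\T)$,
\[
\int_F\rho(\zeta_t+u\zeta_x)\dd x\dd t+\int_\T\rho_0\zeta(0)\dd x=0.
\]
\item \textit{Momentum balance:} for all $\zeta\in C^1_c([0,\infty)\times\T)$,
\[
\int_F\Big(\rho u(\zeta_t+u\zeta_x)-\big(\rho^\alpha u_x-p(\rho)\big)\zeta_x\Big)\dd x\dd t+\int_\T\rho_0u_0\zeta(0)\dd x=0.
\]
\item \textit{Energy inequality:} with $\E(t):=\E(\rho(t),u(t))$ and $\E(0):=\E(\rho_0,u_0)$,
\[
\E(t)+\int_{F\cap((s,t)\times\T)}\rho^\alpha u_x^2\dd x\dd t'\le\E(s)
\]
for $s=0$ and a.e.\ $s>0$, and for a.e.\ $t>s$.
\end{enumerate}
\end{definition}

\begin{remark}
The viscous stress is locally integrable on $[0,\infty)\times\T$, being the product of $\rho^{\alpha/2}$ and $\rho^{\alpha/2}u_x$. The test functions need not vanish on $\partial F$. Hence the formulation contains the free boundary conditions: a regular part of $\partial F$ moves with the fluid and carries no stress. No defect measure appears.
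\end{remark}

\section{Degenerate limit of the particle system}\label{sec:limit}

We extend the data periodically to $\R$ and label the fluid by its mass $m\in\R$. The map
\[
Z_0(m):=\inf\Big\{x\in\R\ \Big|\ \int_0^x\rho_0\dd y\ge m\Big\}
\]
is strictly increasing, satisfies $Z_0(m+1)=Z_0(m)+1$, and pushes $\mathrm dm$ forward to $\rho_0\dd x$. We put $a_0:=\rho_0\circ Z_0$ and $v_0:=u_0\circ Z_0$. The norm and the scalar product of $L^2(0,1)$ in the variable $m$ are denoted by $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$.

For $N\in\mathbb N$, we consider particles $x_j<x_{j+1}$, $j\in\mathbb Z$, with $x_{j+N}=x_j+1$. The specific volume and the density between two neighbors are $w_j:=N(x_{j+1}-x_j)$ and $a_j:=1/w_j$. The particles move according to
\begin{equation}\label{eq:scheme}
\dot x_j=v_j,\qquad\dot v_j=N(S_j-S_{j-1}),\qquad S_j:=a_j^\alpha\,\frac{v_{j+1}-v_j}{x_{j+1}-x_j}-p(a_j).
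\end{equation}
With $I_j:=[j/N,(j+1)/N)$, the initial values are $x_j(0)=Z_0(j/N)$ and $v_j(0)=N\int_{I_j}v_0\dd m$. The central quantity is the impulse
\[
W_j(t):=\int_0^tS_j\dd s.
\]

We use the following interpolants.
\begin{itemize}
\item $X_N,v_N,w_N,a_N,S_N,W_N$ are the functions of $(t,m)$ which take the values $x_j,v_j,w_j,a_j,S_j,W_j$ on $I_j$.
\item $Z_N$ is continuous in $m$ and affine on each $I_j$, with $Z_N(t,j/N)=x_j(t)$.
\item On $[x_j,x_{j+1})$, we set $\rho_N:=a_j$ and let $u_N$ be the affine function of $x$ with end values $v_j$ and $v_{j+1}$. Moreover, $g_N:=\rho_N^{\alpha/2}\partial_xu_N$.
\end{itemize}
Then $\partial_mZ_N=w_N$, $\rho_N(t,Z_N)=a_N$, $u_N(t,Z_N)=\partial_tZ_N$ and $\int_0^1w_N\dd m=1$. Since $\rho_N(0)$ consists of the averages of $\rho_0$ over the cells $[x_j(0),x_{j+1}(0))$, Jensen's inequality shows that
\begin{equation}\label{eq:UI}
\{\rho_N(0)^q\}_N\text{ is uniformly integrable.}
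\end{equation}
Also, $v_N(0)\to v_0$ in $L^2(0,1)$. Finally, we define
\[
B(a):=a^\alpha/\alpha,\qquad b_j:=B(a_j),\qquad\theta:=\gamma/\alpha,\qquad P(b):=\kappa(\alpha b)^\theta,
\]
so that $p=P\circ B$.

\begin{lemma}[Discrete balance laws]
On its maximal interval of existence, the solution of \eqref{eq:scheme} satisfies
\begin{align}
&v_j(t)=v_j(0)+N\big(W_j(t)-W_{j-1}(t)\big),\label{eq:vW}\\
&b_j(t)=b_j(0)-W_j(t)-\int_0^tP(b_j)\dd s,\label{eq:ode}\\
&\ddt\Big(\frac12\|v_N\|^2+\frac\kappa{\gamma-1}\int_\T\rho_N^\gamma\dd x\Big)=-\int_\T g_N^2\dd x,\label{eq:energy}
\end{align}
and, for $\zeta\in C^1([0,\infty)\times\T)$,
\begin{equation}\label{eq:mom}
\ddt\int_0^1v_N\zeta(t,X_N)\dd m=\int_0^1v_N(\zeta_t+v_N\zeta_x)(t,X_N)\dd m-\int_\T\big(\rho_N^{\alpha/2}g_N-p(\rho_N)\big)\zeta_x\dd x.
\end{equation}
\end{lemma}

\begin{proof}
Integrating \eqref{eq:scheme} gives \eqref{eq:vW}. The difference quotient in $S_j$ equals $\dot w_j/w_j=-\dot a_j/a_j$. Hence $S_j=-\dot b_j-P(b_j)$, which is \eqref{eq:ode}. Summation by parts yields $\ddt\frac12\|v_N\|^2=-\langle S_N,\partial_tw_N\rangle$, and the derivative of the potential energy is $-\langle p(a_N),\partial_tw_N\rangle$. The sum of the two is the right-hand side of \eqref{eq:energy}. Finally, \eqref{eq:mom} follows from
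\[
\sum_{j=1}^N(S_j-S_{j-1})\zeta(t,x_j)=-\sum_{j=1}^NS_j\int_{x_j}^{x_{j+1}}\zeta_x\dd x.\qedhere
\]
\end{proof}

By a \textit{modulus} we mean a finite non-decreasing function $\omega$ with $\omega(0^+)=0$.

\begin{lemma}[A-priori estimates]\label{lem:apriori}
The solution of \eqref{eq:scheme} is global. For every $\tau>0$, there are a constant $C$ and a modulus $\omega$, independent of $N$, such that for all $j,k$ and all $s,t\in[0,\tau]$:
\begin{enumerate}
\item $\|v_N(t)\|^2+\int_\T(\rho_N^\gamma+\rho_N^\alpha)(t)\dd x+\int_0^t\int_\T g_N^2\dd x\dd t'\le C$,
\item $|W_j(t)|\le C$ and $|W_j(t)-W_k(t)|\le C(|j-k|/N)^{1/2}$,
\item $a_j(t)\le C(1+a_j(0))$,
\item $|W_j(t)-W_j(s)|\le\omega(|t-s|)$.
\end{enumerate}
Moreover, for every $t_0\in(0,\tau)$ there is a modulus $\omega_0$, independent of $N$, such that
\begin{equation}\label{eq:pcont}
|p(a_j(s))-p(a_j(t))|\le\omega_0(|t-s|)\big(1+|p(a_j(t))|\big)\qquad\text{for }s,t\in[t_0,\tau].
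\end{equation}
If $\rho_0$ is bounded, $C$ and $\omega$ depend on the data only through bounds for $\sup\rho_0$ and $\|v_0\|$.
\end{lemma}

\begin{proof}
We first argue on the maximal interval of existence.

(i) All bounds except the one for $\rho_N^\alpha$ follow from \eqref{eq:energy}. For the remaining one, we use
\[
\ddt\int_\T\rho_N^\alpha\dd x=(1-\alpha)\int_\T\rho_N^{\alpha/2}g_N\dd x\le|1-\alpha|\Big(\int_\T\rho_N^\alpha\dd x\Big)^{1/2}\|g_N\|_{L^2(\T)}.
\]
As a consequence of (i), the function
\[
\Sigma_N:=\int_0^1|S_N|w_N\dd m=\int_\T\big|\rho_N^{\alpha/2}g_N-p(\rho_N)\big|\dd x
\]
is bounded in $L^2(0,\tau)$.

(ii) The second estimate follows from \eqref{eq:vW}, (i) and the Cauchy--Schwarz inequality. For the first one, it therefore suffices to bound the weighted mean $\langle W_N,w_N\rangle$. It vanishes initially, and summation by parts with \eqref{eq:vW} gives
\[
\Big|\ddt\langle W_N,w_N\rangle\Big|=\big|\langle S_N,w_N\rangle-\langle v_N-v_N(0),v_N\rangle\big|\le\Sigma_N+C.
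\]

(iii) In case \eqref{eq:A1}, we have $P\ge0$, and \eqref{eq:ode} gives $b_j(t)\le b_j(0)+C$. In case \eqref{eq:A2}, we have $\theta\le1$, and Gronwall's lemma gives $b_j(t)\le C(1+b_j(0))$. Thus the velocities stay bounded and the particles do not collide, so the solution is global.

(iv) Let $m\in\R$ and $0<\ell\le1$. Choose an interval $J\ni m$ of length $\ell$, contained in one of the $I_j$ if $\ell\le1/N$. By (ii), the oscillation of $W_N(t,\cdot)$ on $J$ is at most $C\sqrt\ell$. By \eqref{eq:UI}, there is a $K=K(\ell)$ such that for all $N$
\[
\big|\{m'\in(0,1)\mid a_N(0,m')>K\}\big|=\int_{\{\rho_N(0)>K\}}\rho_N(0)\dd x\le\ell/2.
\]
The set $J':=J\cap\{a_N(0)\le K\}$ has measure at least $\ell/2$, and $1\le C(1+K)w_N$ on $J'$ by (iii). Averaging over $J'$, we obtain for $s<t$
\[
|W_N(t,m)-W_N(s,m)|\le C\sqrt\ell+\frac{C(1+K)}\ell\int_s^t\Sigma_N\dd t'\le C\sqrt\ell+\frac{C(1+K)}\ell|t-s|^{1/2}.
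\]
The infimum over $\ell$ is a modulus.

It remains to prove \eqref{eq:pcont}; the constants may now depend on $t_0$. We claim that $|P(b_j)|\le C(1+b_j)$ on $[t_0,\tau]$. This is clear if $\theta\le1$. If $\theta>1$, we are in case \eqref{eq:A1}. Let $C_1$ be the bound for $|W_j|$. The function $y:=b_j+W_j-C_1$ satisfies $b_j-2C_1\le y\le b_j$, and hence $\dot y\le-c\,y_+^\theta$. It follows that $y(t)\le Ct^{-1/(\theta-1)}$. So $b_j$ is bounded on $[t_0,\tau]$, and the claim holds.

By the claim, \eqref{eq:ode} and Gronwall's lemma in both time directions, $1+b_j(s)\le C(1+b_j(t))$ for $s,t\in[t_0,\tau]$. Using \eqref{eq:ode} once more, we find
\[
|b_j(s)-b_j(t)|\le\varepsilon\,(1+b_j(t))\qquad\text{with }\varepsilon:=\omega(|t-s|)+C|t-s|.
\]
Therefore $|b_j(s)^\theta-b_j(t)^\theta|\le C\varepsilon^{\min\{1,\theta\}}(1+b_j(t)^\theta)$, which gives \eqref{eq:pcont}.
\end{proof}

The viscosity gives no control of the velocity where the density is small. The next lemma does not need such control. It uses that $X_N$ is monotone in $m$ and that $B(1/w)$ is monotone in $w$.

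\begin{lemma}[Convergence of trajectories and velocities]\label{lem:velocity}
There are functions $W$, $Z$, $v$ and a subsequence (not relabeled) such that for every $\tau>0$:
\begin{enumerate}
\item $W_N\to W$ uniformly on $[0,\tau]\times\R$, and $W$ is continuous,
\item $X_N\to Z$ and $Z_N\to Z$ in $C([0,\tau];L^2(0,1))$, where $Z(t,\cdot)$ is non-decreasing and $Z(0)=Z_0$,
\item $v_N\to v$ and $\partial_tZ_N\to v$ strongly in $L^2((0,\tau)\times(0,1))$, and
\begin{equation}\label{eq:ZW}
\partial_tZ=v=v_0+\partial_mW.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Item (i) follows from Lemma \ref{lem:apriori} (ii), (iv) and the Arzel\`a--Ascoli theorem. The maps $t\mapsto X_N(t)\in L^2(0,1)$ are uniformly Lipschitz continuous. Their values are monotone and uniformly bounded on $(0,1)$, and so they lie in a compact subset of $L^2(0,1)$. Since $0\le Z_N-X_N\le1$ and $\int_0^1(Z_N-X_N)\dd m=1/(2N)$, we obtain (ii).

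To prove (iii), let $0<t_0<t_1$ and $0<h\le1$. For $t\in[t_0,t_1]$ and $s\in[t,t+h]$, the identities \eqref{eq:vW} and \eqref{eq:ode} give
\begin{align*}
\langle v_N(s)-v_N(t),v_N(s)\rangle&=-\langle W_N(s)-W_N(t),\partial_sw_N(s)\rangle\\
&=\Big\langle B(a_N(s))-B(a_N(t))+\int_t^sp(a_N(r))\dd r,\ \partial_sw_N(s)\Big\rangle.
\end{align*}
We integrate over $s\in(t,t+h)$ and treat the two contributions separately.
\begin{itemize}
\item The viscous contribution is non-positive. Indeed, $w\mapsto B(1/w)$ is decreasing, so that for every $j$
\[
\int_t^{t+h}\big(b_j(s)-b_j(t)\big)\dot w_j(s)\dd s=\int_{w_j(t)}^{w_j(t+h)}\big(B(1/w)-B(1/w_j(t))\big)\dd w\le0.
\]
\item Let $\Pi_N:=\langle p(a_N),w_N\rangle=\int_\T p(\rho_N)\dd x$, which is bounded. By Fubini's theorem, the contribution of the pressure equals
\[
\int_t^{t+h}\big\langle p(a_N(r)),w_N(t+h)-w_N(r)\big\rangle\dd r\le\int_t^{t+h}\big(\Pi_N(t+h)-\Pi_N(r)\big)\dd r+Ch\,\omega_0(h).
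\]
Here we used \eqref{eq:pcont} and the bound $\langle1+|p(a_N)|,w_N\rangle\le C$ at time $t+h$.
\end{itemize}
Together with $2\langle f-g,f\rangle=\|f-g\|^2+\|f\|^2-\|g\|^2$, this yields
\begin{align*}
\int_t^{t+h}\|v_N(s)-v_N(t)\|^2\dd s\le{}&\int_t^{t+h}\Big(\|v_N(t)\|^2-\|v_N(s)\|^2+2\Pi_N(t+h)-2\Pi_N(s)\Big)\dd s\\
&+Ch\,\omega_0(h).
\end{align*}
For a bounded function $f$ and $r,r'\in[0,h]$, we have $|\int_{t_0}^{t_1}(f(t+r)-f(t+r'))\dd t|\le2h\sup|f|$. Hence the integral of the right-hand side over $t\in(t_0,t_1)$ is at most $Ch(h+\omega_0(h))$. By Jensen's inequality,
\[
\int_{t_0}^{t_1}\Big\|v_N(t)-\frac{X_N(t+h)-X_N(t)}h\Big\|^2\dd t\le C\big(h+\omega_0(h)\big)
\]
uniformly in $N$. For fixed $h$, the difference quotient converges strongly by (ii). Thus $v_N$ is a Cauchy sequence in $L^2((t_0,t_1)\times(0,1))$. As $\|v_N(t)\|$ is bounded, we may let $t_0\to0$.

Finally, $|\partial_tZ_N-v_N|(t,m)\le|v_N(t,m+1/N)-v_N(t,m)|$, and the right-hand side tends to $0$ in $L^2$ because $v_N$ converges strongly. Identity \eqref{eq:ZW} is the limit of \eqref{eq:vW}.
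\end{proof}

We turn to the density. For jets, $P$ is neither increasing nor Lipschitz continuous at $0$, so the following comparison result for \eqref{eq:ode} needs a condition on one of the two solutions.

\begin{lemma}\label{lem:comparison}
Let $y,\tilde y\ge0$ and $\Psi,\tilde\Psi$ be continuous on $[0,\tau]$ with $\Psi(0)=\tilde\Psi(0)=0$ and
\[
y(t)=\xi-\Psi(t)-\int_0^tP(y)\dd s,\qquad\tilde y(t)=\tilde\xi-\tilde\Psi(t)-\int_0^tP(\tilde y)\dd s.
\]
Put $L:=0$ in case \eqref{eq:A1} and $L:=|\kappa|\alpha^\theta y^{\theta-1}$ in case \eqref{eq:A2}, and assume $\Lambda:=\int_0^\tau L\dd t<\infty$. Then, with $\varepsilon:=\sup|\Psi-\tilde\Psi|$,
\[
y-\tilde y\le e^\Lambda\big((\xi-\tilde\xi)_++2\varepsilon\big),\qquad\tilde y-y\le e^\Lambda\big((\tilde\xi-\xi)_++2\varepsilon\big).
\]
\end{lemma}

\begin{proof}
Almost everywhere, $(P(\tilde y)-P(y))\operatorname{sign}(y-\tilde y)\le L|y-\tilde y|$. In case \eqref{eq:A1}, this holds because $P$ increases. In case \eqref{eq:A2}, it follows from $|r^\theta-1|\le|r-1|$ for $r\ge0$.

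The function $z:=y+\Psi-\tilde y-\tilde\Psi$ satisfies $\dot z=P(\tilde y)-P(y)$ and $|z-(y-\tilde y)|\le\varepsilon$. Let $f:=(z-\varepsilon)_++2\varepsilon$. Then $y-\tilde y\le f$, and $y>\tilde y$ wherever $z>\varepsilon$. Hence $\dot f\le Lf$ almost everywhere, and Gronwall's lemma gives the first estimate. The second one is obtained with $-z$ in place of $z$.
\end{proof}

\begin{lemma}[Density along trajectories]\label{lem:particles}
For a.e.\ $m$, the functions $a_N(\cdot,m)$ converge locally uniformly on $[0,\infty)$ to a function $a(\cdot,m)$ with
\begin{equation}\label{eq:limode}
B(a(t,m))=B(a_0(m))-W(t,m)-\int_0^tp(a(s,m))\dd s.
\end{equation}
For the same $m$ and all $t\ge0$,
\begin{equation}\label{eq:liminf}
\liminf_{k\to\infty}a_{N_k}(t_k,m_k)\ge a(t,m)\qquad\text{whenever }N_k\to\infty\text{ and }(t_k,m_k)\to(t,m).
\end{equation}
\end{lemma}

\begin{proof}
Almost every $m$ has the following three properties: $Z_0$ is continuous at $m$, $Z_0(m)$ is a Lebesgue point of $\rho_0$, and
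\begin{equation}\label{eq:fatou}
\liminf_{N\to\infty}\int_0^\infty e^{-t}w_N(t,m)\dd t<\infty.
\end{equation}
The last one follows from Fatou's lemma, since $\int_0^1w_N\dd m=1$. Fix such an $m$. If $m_k\to m$ and $N_k\to\infty$, the initial cells belonging to $m_k$ shrink to the point $Z_0(m)$. The Lebesgue property and the lower semicontinuity of $\rho_0$ give, respectively,
\begin{equation}\label{eq:initial}
a_N(0,m)\to a_0(m),\qquad\liminf_{k\to\infty}a_{N_k}(0,m_k)\ge a_0(m).
\end{equation}

By Lemma \ref{lem:apriori} and \eqref{eq:ode}, the functions $B(a_N(\cdot,m))$ are locally bounded and equicontinuous. Along a subsequence which realizes \eqref{eq:fatou}, they converge to a solution $y=B(a(\cdot,m))$ of \eqref{eq:limode}. By Fatou's lemma, $1/a(\cdot,m)$ is locally integrable. In case \eqref{eq:A2}, we have $0\le\alpha-\gamma\le1$, and therefore $L\le Ca^{\gamma-\alpha}\le C(1+1/a)$. So Lemma \ref{lem:comparison} applies to $y$ in both cases.

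Taking $\tilde y=B(a_N(\cdot,m))$, we see that the whole sequence converges. Taking $\tilde y=B(a_{N_k}(\cdot,m_k))$, we obtain \eqref{eq:liminf} from \eqref{eq:initial} and the uniform convergence $W_{N_k}(\cdot,m_k)\to W(\cdot,m)$.
\end{proof}

We define the Eulerian density as the lower half-relaxed limit (cf.\ \cite{BP88})
\[
\rho(t,x):=\inf\Big\{\liminf_{k\to\infty}\rho_{N_k}(t_k,y_k)\ \Big|\ N_k\to\infty,\ (t_k,y_k)\to(t,x)\Big\}.
\]
This function is lower semicontinuous. On every compact subset of $F:=\{\rho>0\}$, the densities $\rho_N$ have a common positive lower bound for large $N$. The point of the next lemma is that no mass is lost in this definition.

\begin{lemma}[Convergence of the density]\label{lem:density}
For every $t\ge0$, the map $Z(t,\cdot)$ is strictly increasing and pushes $\mathrm dm$ forward to $\rho(t)\dd x$. Moreover, $\rho_N(t)\to\rho(t)$ in $L^q(\T)$, and these norms are bounded locally uniformly in $t$.
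\end{lemma}

\begin{proof}
Fix $t$. If $t_k\to t$ and $N_k\to\infty$, the monotone functions $Z_{N_k}(t_k,\cdot)$ converge to $Z(t,\cdot)$ in $L^2_{\mathrm{loc}}$, and hence at every point of continuity of $Z(t,\cdot)$. For two such points $m<m'$, Fatou's lemma gives
\[
Z(t,m')-Z(t,m)=\lim_{N\to\infty}\int_m^{m'}w_N(t,\mu)\dd\mu\ge\int_m^{m'}\frac{\mathrm d\mu}{a(t,\mu)}.
\]
Thus $Z(t,\cdot)$ is strictly increasing, $0<a(t,\cdot)<\infty$ a.e., and the pointwise derivative satisfies $Z'\ge1/a$ a.e.

Let $m$ be as in Lemma \ref{lem:particles}, and let $(t_k,y_k)\to(t,Z(t,m))$ and $N_k\to\infty$. Write $y_k=Z_{N_k}(t_k,m_k)$. The strict monotonicity of $Z(t,\cdot)$ forces $m_k\to m$. Since $\rho_{N_k}(t_k,y_k)=a_{N_k}(t_k,m_k)$, it follows from \eqref{eq:liminf} that $\rho(t,Z(t,m))\ge a(t,m)$. The change of variables inequality for monotone functions now yields
\[
\int_\T\rho(t)\dd x\ge\int_0^1\rho(t,Z)\,Z'\dd m\ge1.
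\]
On the other hand, $\liminf_N\rho_N(t,x)\ge\rho(t,x)$ for all $x$. Hence $\int_\T\rho(t)\dd x=1$ by Fatou's lemma, and $(\rho-\rho_N)_+(t)\to0$ in $L^1(\T)$ by dominated convergence. As all masses equal $1$, we conclude that $\rho_N(t)\to\rho(t)$ in $L^1(\T)$. The push-forward property passes from $Z_N$ and $\rho_N$ to the limit.

For large $K$, Lemma \ref{lem:apriori} (iii) gives
\[
\int_{\{\rho_N(t)>K\}}\rho_N(t)^q\dd x=\int_{\{a_N(t)>K\}}a_N(t)^{q-1}\dd m\le C\int_{\{\rho_N(0)>K/C-1\}}\rho_N(0)^q\dd x.
\]
By \eqref{eq:UI}, the functions $\rho_N(t)^q$ are uniformly integrable, locally uniformly in $t$. This completes the proof.
\end{proof}

Let $M(t,\cdot)$ be the continuous non-decreasing left inverse of $Z(t,\cdot)$. It is the pointwise limit of the inverses of $Z_N(t,\cdot)$, so $M$ is a Borel function. With a Borel representative of $v$, we set $u(t,x):=v(t,M(t,x))$. Then $u(t,Z)=v$, and for a.e.\ $t$ and all $\phi\in C(\T)$
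\begin{equation}\label{eq:transfer}
\int_\T\rho u^i\phi\dd x=\int_0^1v^i\phi(Z)\dd m,\qquad i=0,1,2.
\end{equation}

\begin{corollary}[Convergence of the stress]\label{cor:stress}
We have $u\in L^2_tH^1_{x,\mathrm{loc}}(F)$. Along a subsequence, $g_N\rightharpoonup g$ in $L^2((0,\infty)\times\T)$ with $g=\rho^{\alpha/2}u_x$ on $F$, and for every $\tau>0$
\[
\rho_N^{\alpha/2}g_N-p(\rho_N)\rightharpoonup\big(\rho^\alpha u_x-p(\rho)\big)\mathbf 1_F\qquad\text{in }L^1((0,\tau)\times\T).
\]
\end{corollary}

\begin{proof}
The weak limit $g$ exists by \eqref{eq:energy}. By Lemma \ref{lem:density}, $\rho_N^{\alpha/2}\to\rho^{\alpha/2}$ in $L^2((0,\tau)\times\T)$ and $p(\rho_N)\to p(\rho)$ in $L^1((0,\tau)\times\T)$. Hence the stress converges weakly to $\rho^{\alpha/2}g-p(\rho)$, which vanishes outside $F$.

Let $J\times U\Subset F$. There $\rho_N\ge c>0$ for large $N$, and so $u_N$ is bounded in $L^2(J;H^1(U))$. Let $\tilde u$ be a weak cluster point. Since $\rho_N\to\rho$ in $L^2(J;L^1(U))$, the momenta $\rho_Nu_N$ converge to $\rho\tilde u$ in distributions along the corresponding subsequence. They also converge to $\rho u$, by Lemma \ref{lem:velocity} (iii) and \eqref{eq:transfer}. Thus $\tilde u=u$. Passing to the limit in $g_N=\rho_N^{\alpha/2}\partial_xu_N$ gives $g=\rho^{\alpha/2}u_x$ on $J\times U$.
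\end{proof}

We can now verify the properties in Definition \ref{def:weak}.
\begin{itemize}
\item The regularity in (i) follows from \eqref{eq:energy}, Lemma \ref{lem:density}, \eqref{eq:transfer} and Corollary \ref{cor:stress}.
\item Since $\partial_tZ=v$, we have $\ddt\int_0^1\zeta(t,Z)\dd m=\int_0^1(\zeta_t+v\zeta_x)(t,Z)\dd m$. By \eqref{eq:transfer}, this is the mass balance (ii).
\item We integrate \eqref{eq:mom} in time. The terms containing $v_N$ and $v_N^2$ converge by Lemma \ref{lem:velocity}, and the stress converges by Corollary \ref{cor:stress}. With \eqref{eq:transfer}, we obtain the momentum balance (iii).
\item Along a further subsequence, the discrete energy in \eqref{eq:energy} converges to $\E(t)$ for $t=0$ and for a.e.\ $t>0$. Weak lower semicontinuity of the $L^2$-norm of $g_N$ gives the energy inequality (iv).
\end{itemize}

\section{Existence results}\label{sec:results}

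\begin{theorem}[Global-in-time weak solutions]\label{thm:existence}
Assume \eqref{eq:A1} or \eqref{eq:A2}, and let $(\rho_0,u_0)$ satisfy \eqref{eq:data}. Then \eqref{eq:system} has a weak solution in the sense of Definition \ref{def:weak}. If $\rho_0$ is bounded, then $\rho$ is bounded on $[0,\tau]\times\T$ for every $\tau>0$.
\end{theorem}

\begin{proof}
The solution has been constructed in Section \ref{sec:limit}. The bound follows from Lemma \ref{lem:apriori} (iii).
\end{proof}

By a \textit{classical solution} we mean a pair $(\bar\rho,\bar u)$ of class $C^1$, with $\bar u_{xx}$ continuous and $\bar\rho>0$, which satisfies \eqref{eq:system} pointwise.

\begin{theorem}[Agreement with classical solutions]\label{thm:classical}
Let $(\bar\rho,\bar u)$ be a classical solution on $[0,T^*)\times\T$ with data $(\rho_0,u_0)$. Then every weak solution constructed in Section \ref{sec:limit} coincides with it a.e.\ on $[0,T^*)\times\T$.
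\end{theorem}

\begin{proof}
Let $\bar Z$ be the flow of $\bar u$ with $\bar Z(0)=Z_0$, and put
\[
\bar a:=\bar\rho(t,\bar Z),\qquad\bar W:=\int_0^t\big(\bar\rho^\alpha\bar u_x-p(\bar\rho)\big)(s,\bar Z)\dd s.
\]
Then $\partial_m\bar Z=1/\bar a$, and $(\bar Z,\bar a,\bar W)$ satisfies \eqref{eq:ZW} and \eqref{eq:limode}. Fix $\tau<T^*$. Let $t_1\in[0,\tau]$ be the largest time such that $W=\bar W$ on $[0,t_1]\times\R$, and suppose that $t_1<\tau$.

The initial densities $a_N(0,\cdot)$ converge uniformly to $\bar a(0,\cdot)$, and $W-\bar W$ is uniformly small shortly after $t_1$. We apply Lemma \ref{lem:comparison} with $y=B(\bar a(\cdot,m))$ for every $m$. It provides a $t_2\in(t_1,\tau]$ such that $c\le a_N\le C$ on $[0,t_2]\times\R$ for large $N$, with $c>0$. Consequently, $\partial_mZ=1/a$ in distributions on this set.

Let $d:=1/a-1/\bar a$. For $t\le t_2$, equations \eqref{eq:ZW} and \eqref{eq:limode} give
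\begin{align*}
\frac12\|(Z-\bar Z)(t)\|^2&=-\int_0^t\langle W-\bar W,d\rangle\dd s\\
&=\int_0^t\Big\langle B(a)-B(\bar a)+\int_0^s\big(p(a)-p(\bar a)\big)\dd r,\ d\Big\rangle\dd s\\
&\le-c\int_0^t\|d\|^2\dd s+C\int_0^t\|d(s)\|\int_0^s\|d(r)\|\dd r\dd s.
\end{align*}
By Young's inequality, $D(t):=\int_0^t\|d\|^2\dd s$ satisfies $D(t)\le C\int_0^tD\dd s$. Hence $d=0$, and \eqref{eq:limode} gives $W=\bar W$ up to time $t_2$. This contradicts the choice of $t_1$.

Thus $W=\bar W$ on $[0,\tau]\times\R$. By \eqref{eq:ZW}, $Z=\bar Z$, and the claim follows from \eqref{eq:transfer}.
\end{proof}

For smooth data with $R_0>0$, the slender jet equations have a smooth solution on a maximal interval $[0,T^*)$, and $T^*<\infty$ is possible only if the infimum of $R$ over $[0,T^*)\times\T$ is zero \cite[Theorem 1.1 and the appendix]{CDNP20}. Theorems \ref{thm:existence} and \ref{thm:classical} with $\alpha=1$ and $\gamma=1/2$ continue this solution.

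\begin{corollary}[Slender jets beyond pinch-off]\label{cor:jet}
Let $R_0\ge0$, $R_0\not\equiv0$, be periodic and lower semicontinuous, and let $R_0$ and $R_0u_0$ be square integrable over a period. Then \eqref{eq:jet}, written in the form \eqref{eq:system} for $\rho=R^2$, has a global weak solution. If the data are smooth and $R_0>0$, this solution is the smooth one on $[0,T^*)$.
\end{corollary}

The results of \cite{Lio98,MV07} include stability: limits of solutions with the natural bounds are again solutions. This fails for degenerate viscosity if only the energy is bounded, even for shallow water. The reason is that a fluid with many fine cracks cannot carry tension. For constant viscosity, a different failure of continuous dependence was found in \cite{HS91}.

\begin{theorem}[Failure of stability in the energy class]\label{thm:unstable}
Let $\alpha=1$, $\gamma=2$ and $\kappa>0$. There are smooth data $(\rho_0,u_0)$ with $\rho_0>0$ and weak solutions $(\rho^k,u^k)$ with data $(\rho_0^k,u_0)$ such that
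\begin{enumerate}
\item $0\le\rho_0^k\le3$ and $\rho_0^k\to\rho_0$ in $L^r(\T)$ for all $r<\infty$,
\item $(\rho^k,\rho^ku^k)$ converges in distributions, and the limit is not the density and momentum of a weak solution.
\end{enumerate}
\end{theorem}

\begin{proof}
Choose smooth periodic data with $\int_\T\rho_0\dd x=1$ and $1/2\le\rho_0\le2$ such that
\[
\rho_0'\ne0\quad\text{and}\quad u_0'=K:=4\kappa+9\qquad\text{on }[1/4,3/4].
\]
For large $k$, we obtain $\rho_0^k$ by setting $\rho_0$ to zero on the intervals $[i/k,i/k+k^{-2}]$, $i\in\mathbb Z$, and normalizing the mass. Then (i) holds, and $Z_0^k\to Z_0$ uniformly. Let $(\rho^k,u^k)$ be a solution from Section \ref{sec:limit}, with associated functions $W^k$, $Z^k$, $v^k$.

The constants in Lemma \ref{lem:apriori} (i)--(iv) do not depend on $k$. Along a subsequence, $W^k\to W^\infty$ locally uniformly, $Z^k\to Z^\infty$ in $C([0,\tau];L^2(0,1))$ for all $\tau$, and $v^k$ converges weakly to
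\[
\partial_tZ^\infty=v_0+\partial_mW^\infty.
\]
By \eqref{eq:transfer}, $\rho^k$ and $\rho^ku^k$ converge to the push-forwards of $\mathrm dm$ and $\partial_tZ^\infty\dd m$ under $Z^\infty$. We show that $W^\infty$ vanishes on a rectangle.

\textit{Upper bound.} If $Z_0^k$ jumps at $m\in I_j$, then $b_j(0)\le k^2/N$. Since $b_j\ge0$ and $P\ge0$, equation \eqref{eq:ode} gives $W_j\le k^2/N$. Hence $W^k(t,m)\le0$. Consecutive jump points have distance at most $3/k$, so $W^\infty\le0$ everywhere.

\textit{Lower bound.} Choose $m_0$ and $\delta>0$ such that $Z_0$ maps $[m_0-3\delta,m_0+3\delta]$ into $(1/4,3/4)$. Let $k$ and $N$ be large, and consider the indices $j$ with $|j/N-m_0|\le2\delta$. For them, $N(v_{j+1}(0)-v_j(0))\ge K/3$, because $\rho_0^k\le3$. By \eqref{eq:scheme} and \eqref{eq:vW},
\begin{equation}\label{eq:barrier}
\dot W_j=a_j^2\big(N(v_{j+1}-v_j)-\kappa\big)\ge a_j^2\big(N^2(W_{j+1}-2W_j+W_{j-1})+K/3-\kappa\big).
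\end{equation}
Let $\psi(m):=-(|m-m_0|-\delta)_+^2$, and fix $t_1>0$ with $\omega(t_1)\le\delta^2/4$. Suppose that the minimum of $W_j(t)-\psi(j/N)$ over these $j$ and over $t\in[0,t_1]$ is negative. Then it is attained at some $t>0$ and, by Lemma \ref{lem:apriori} (iv), at an index with $|j/N-m_0|<3\delta/2$. There we have $\dot W_j\le0$ and, since $\psi''\ge-2$,
\[
N^2(W_{j+1}-2W_j+W_{j-1})\ge-2.
\]
This contradicts \eqref{eq:barrier}, as $K/3>\kappa+2$. Letting $N\to\infty$ and then $k\to\infty$, we find $W^\infty\ge0$ on $Q:=(0,t_1)\times(m_0-\delta,m_0+\delta)$.

Thus $W^\infty=0$ and $Z^\infty=Z_0+tv_0$ on $Q$. By monotonicity, no other labels are mapped into the image of $Q$. On this open set, the limit is the free flight
\[
\rho(t,y+tu_0(y))=\frac{\rho_0(y)}{1+Kt},\qquad u(t,y+tu_0(y))=u_0(y).
\]
It has no acceleration, so the momentum balance would require the stress to be independent of $y$. But
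\[
\partial_y\big(\rho u_x-\kappa\rho^2\big)=\frac{(K-2\kappa\rho_0(y))\,\rho_0'(y)}{(1+Kt)^2}\ne0.\qedhere
\]
\end{proof}

\begin{remark}
Lower semicontinuity of $\rho_0$ enters the proof of Theorem \ref{thm:existence} only through \eqref{eq:initial}. It prevents the diffuse opening of cracks seen in Theorem \ref{thm:unstable}. We do not know whether weak solutions exist for every measurable density of finite energy. We make no claim about uniqueness after vacuum has appeared, nor about the variant of \eqref{eq:jet} which retains the full mean curvature.
\end{remark}

\end{document}
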